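\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\LO}{LO}
\DeclareMathOperator{\acl}{acl}
\newcommand{\Meq}{M^{\mathrm{eq}}}
\newcommand{\muu}{\mu_{\mathrm u}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\N}{\mathbf N}
\newcommand{\Q}{\mathbf Q}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\actson}{\curvearrowright}

\title[Unique ergodicity of the space of linear orders]{A criterion for unique ergodicity of the space of linear orders}
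\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be an arbitrary $\aleph_0$-categorical structure. We prove that the action $\Aut(M)\actson\LO(M)$ is uniquely ergodic if and only if de Finetti's theorem holds for $M$ and no non-trivial subset of $M$ has pairwise nested or disjoint translates under the strong automorphism group. If $M$ has no algebraicity, the second condition suffices, and it follows that minimality of $\LO(M)$ implies unique ergodicity. We also describe an explicit family of invariant measures and determine when it contains all the ergodic ones. In particular, we classify the ergodic measures under the hypotheses of the dichotomy theorem of Jahel and Tsankov.
\end{abstract}

\maketitle

\section{Introduction}

The automorphism group of a countably infinite structure $M$ acts on the compact space $\LO(M)$ of linear orders on $M$. This action always preserves the \emph{uniform measure} $\muu$, under which all orderings of a finite set are equally likely. Angel, Kechris, and Lyons \cite{AKL} discovered that for the random graph, and for several other homogeneous structures, the action is \emph{uniquely ergodic}: there is no other invariant probability measure. Jahel and Tsankov \cite[Theorem~1.2]{JT} then proved a general dichotomy. If $M$ is $\aleph_0$-categorical and transitive, has no algebraicity, and weakly eliminates imaginaries, then $\Aut(M)\actson\LO(M)$ is uniquely ergodic unless it has a fixed point.

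In this paper, we keep only the hypothesis of $\aleph_0$-categoricity and give a necessary and sufficient condition for unique ergodicity. Let $G=\Aut(M)$, and let $G^\circ$ be the group of \emph{strong automorphisms}, that is, the intersection of the open subgroups of finite index of $G$. We say that $M$ has the \emph{de Finetti property} if every $G$-invariant probability measure on $[0,1]^M$ is $\Sym(M)$-invariant. We call a proper subset $D$ of $M$ with at least two elements \emph{laminar} if any two of its $G^\circ$-translates are nested or disjoint. A laminar set is \emph{branching} if some two of these translates are disjoint. Typical laminar sets are blocks of imprimitivity, initial segments of invariant linear orders, and cones of invariant $C$-relations in the sense of Adeleke and Neumann \cite{AN}.

\begin{theorem}\label{th:main}
Let $M$ be an $\aleph_0$-categorical structure. Then $\Aut(M)\actson\LO(M)$ is uniquely ergodic if and only if $M$ has the de Finetti property and has no laminar subset.
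\end{theorem}

Neither condition can be dropped (see Section~\ref{sec:examples}). However, Tsankov \cite[Theorem~1.2]{T24} has shown that every primitive $\aleph_0$-categorical structure with no algebraicity has the de Finetti property. So in the absence of algebraicity, the criterion becomes purely combinatorial.

\begin{cor}\label{c:noalg}
Let $M$ be $\aleph_0$-categorical with no algebraicity. Then $\Aut(M)\actson\LO(M)$ is uniquely ergodic if and only if $M$ has no laminar subset.
\end{cor}

\begin{cor}\label{c:minimal}
Let $M$ be $\aleph_0$-categorical, and suppose that it has no algebraicity or that it has the de Finetti property. If $\Aut(M)\actson\LO(M)$ is minimal, then it is uniquely ergodic.
\end{cor}

By the correspondences in \cite{KPT,AKL}, this has the following finitary form. If a relational Fra\"iss\'e class with strong amalgamation and finitely many structures of each size has the ordering property with respect to all linear orders, then its only consistent random ordering is the uniform one.

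We deduce Theorem~\ref{th:main} from a classification result that also covers actions with many invariant measures. Let $\lambda$ be a probability measure on $[0,1]$. For every atom $s$ of $\lambda$, choose an integer $m_s\ge1$, a probability measure $p_s$ on $\{1,\dots,m_s\}$, and a $G^\circ$-invariant linear order $<_s$ on $M\times\{1,\dots,m_s\}$. Let $(z_a,i_a)_{a\in M}$ be i.i.d., where $z_a$ has law $\lambda$, and $i_a$ has conditional law $p_s$ if $z_a=s$ is an atom and equals $1$ otherwise. Put
\[
a<b\iff z_a<z_b\ \text{ or }\ \big(z_a=z_b=s\text{ and }(a,i_a)<_s(b,i_b)\big).
\]
We call the law of this random order a \emph{block measure}. It is $G^\circ$-invariant, and it equals $\muu$ if $\lambda$ has no atoms. Being a factor of a Bernoulli shift, it is ergodic when the $G^\circ$-orbits on $M$ are infinite.

\begin{theorem}\label{th:class}
For an $\aleph_0$-categorical structure $M$, the following are equivalent:
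\begin{enumerate}
\item every ergodic, $G^\circ$-invariant measure on $\LO(M)$ is a block measure;
\item $M$ has the de Finetti property and has no branching subset.
\end{enumerate}
\end{theorem}

\begin{cor}\label{c:JT}
Let $M$ be transitive and $\aleph_0$-categorical, with no algebraicity and with weak elimination of imaginaries. Then $G=G^\circ$, and the ergodic, $G$-invariant measures on $\LO(M)$ are exactly the block measures.
\end{cor}

If $M$ has no invariant linear order, then $\lambda$ cannot have atoms, so Corollary~\ref{c:JT} contains the theorem of Jahel and Tsankov. It also answers their question about the remaining ergodic measures \cite[Section~5.2]{JT}. The block measures with all $m_s=1$, and one example with $m_s=2$, were constructed there. For $M=(\Q,<)$, the classification is due to Jacka and Warren \cite{JW}.

Other sufficient conditions for unique ergodicity of $\LO(M)$, of a combinatorial nature, were found by Balister, Bollob\'as, and Janson \cite{BBJ} for graphs and by Braunfeld, Jahel, and Marimon \cite{BJM}. The independence property used in \cite{JT} was extended to some structures that are not $\aleph_0$-categorical in \cite{BJJ}; for transitive groups, it forces no algebraicity and weak elimination of imaginaries. The question from \cite{AKL} of whether every amenable Polish group with metrizable universal minimal flow is uniquely ergodic was recently answered negatively by Melleray \cite{Mel}.

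Our main tool is the conditional independence theorem of \cite{JT}, which rests on the representation theory of \cite{T12}. The new difficulty is that the event $a<b$ can depend on randomness attached to imaginaries algebraic over $ab$, such as the node of a tree at which $a$ and $b$ separate. We consider a longest chain of imaginaries on which such an event depends. Its maximality produces convex sets for which the membership of a point depends only on the randomness attached to that point. From these convex sets, we extract a branching subset of $M$.

The paper is organized as follows. Section~\ref{sec:prelim} collects facts about imaginaries, and Section~\ref{sec:indep} treats weak limits and the de Finetti property. In Section~\ref{sec:convex}, we study random convex sets. The theorems and their corollaries are proved in Section~\ref{sec:LO}, and Section~\ref{sec:examples} contains examples and questions.

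\section{Preliminaries from model theory}\label{sec:prelim}

Throughout, $M$ is countably infinite and $\aleph_0$-categorical, and $G=\Aut(M)$. We refer to \cite{Ho} and \cite[Section~2]{JT} for background. An element $u$ of a $G$-set is \emph{smooth} if its stabilizer $G_u$ is open. Such an element has the same stabilizer as some imaginary, and we treat it as one. Every open subgroup of $G$ has finitely many orbits on a finite product of orbits of smooth elements.

Algebraic closures are always taken in $\Meq$:
\[
\acl(u)=\{e\in\Meq: G_u\cdot e\text{ is finite}\}.
\]
By a \emph{closed set} we mean a set of the form $\acl(u)$ with $u$ smooth. It meets every $G$-orbit in a finite set. We will use Neumann's lemma: if every point of a finite set $P$ has infinite orbit under a group $H$ and $P'$ is finite, then $hP\cap P'=\emptyset$ for some $h\in H$.

The first part of the next lemma is a variant of the well-foundedness theorem in \cite[Section~2]{T24}.

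\begin{lemma}\label{l:lattice}
\begin{enumerate}
\item A closed set has finitely many algebraically closed subsets, and all of them are closed sets.
\item Let $A\sub A'$ be closed sets, and let $H\le G$ stabilize $A$ setwise and have only infinite orbits on $\Meq\sm A$. Then there are $h_0,h_1,\ldots\in H$ with $h_iA'\cap h_jA'=A$ for $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider $\acl(u)$. There are finitely many $G_u$-invariant equivalence relations on $G\cdot u$. So among the open normal subgroups of finite index of $G_u$, there is one, $H$, with the finest orbit partition on $G\cdot u$. For $v\in\acl(u)$, the group $G_v\cap G_u$ has finite index in $G_u$, so $G_v\cdot u$ is a union of $H$-orbits. This leaves finitely many possibilities for $G_v\cdot u$.

If $v,w\in\acl(u)$ and $G_v\cdot u=G_w\cdot u$, then $G_w\sub G_vG_u$, and taking inverses, $G_w\sub G_uG_v$. Hence $G_w\cdot v\sub G_u\cdot v$ is finite. By symmetry, $\acl(v)=\acl(w)$. Thus $\acl(u)$ contains finitely many closed sets. Every algebraically closed subset is a directed union of these, so it is one of them.

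(ii) Choose a point outside $A$ in each closed subset of $A'$ that is not contained in $A$. Given $h_0,\dots,h_{j-1}$, Neumann's lemma provides $h_j\in H$ that sends all these points outside $\bigcup_{i<j}h_iA'$. Then the closed set $A'\cap h_j^{-1}h_iA'$ contains none of the chosen points, so it equals $A$.
\end{proof}

We call $G$ \emph{connected} if $G=G^\circ$. In this case, $G$ fixes $\acl(\emptyset)$ pointwise. In general, a standard back-and-forth argument shows that the $G^\circ$-orbits on $M^k$ are the classes of the finest $G$-invariant equivalence relation on $M^k$ with finitely many classes. They are therefore the orbits of an open normal subgroup $H_k$ of finite index. It follows that $G^\circ$ is the automorphism group of an $\aleph_0$-categorical expansion of $M$. It is connected, because the finest $G^\circ$-invariant equivalence relation on $M^k$ with finitely many classes is $G$-invariant.

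The \emph{shape} of a tuple $(s^1,\dots,s^m)$ of elements of $\Q^n$ consists of their relative lexicographic order and the lengths of their pairwise common initial segments. The following standard fact is obtained by compactness from the Ramsey property of finite convexly ordered ultrametric spaces \cite{NVT}.

\begin{fact}\label{f:array}
Let $w$ be smooth and let $(e_s)_{s\in\N^n}$ be smooth elements of one $G$-orbit. There is a family $(e'_s)_{s\in\Q^n}$ such that the $G_w$-orbit of $(e'_{s^1},\dots,e'_{s^m})$ depends only on the shape of $(s^1,\dots,s^m)$, and contains some $(e_{t^1},\dots,e_{t^m})$ with $(t^1,\dots,t^m)$ of the same shape.
\end{fact}

For $n=1$, such a family is a sequence \emph{indiscernible over $w$}.

\section{Independence and the de Finetti property}\label{sec:indep}

Let $G\actson(X,\mu)$ be a continuous measure-preserving action on a probability space. Events and random variables are considered up to null sets. For a closed set $A=\acl(u)$, let $\cF_A$ be the $\sigma$-field generated by the events with finite $G_u$-orbit, and let $\E_A$ be the corresponding conditional expectation. For $a\in M$, we write $\cF_a$ and $\E_a$ for $\cF_{\acl(a)}$ and $\E_{\acl(a)}$. The union of the spaces $L^2(\cF_A)$ is dense in $L^2(X)$. If $G$ is connected and the action is ergodic, then $\cF_{\acl(\emptyset)}$ is trivial.

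\begin{fact}[{\cite[Theorem~3.4]{JT}}]\label{f:JT}
For all closed sets $A$ and $B$, we have $\E_A\E_B=\E_{A\cap B}$.
\end{fact}

We also need the theorem of de Finetti and Ryll-Nardzewski \cite{RN}: if all subsequences of an infinite sequence of random variables have the same law, then the sequence is a mixture of i.i.d.\ sequences.

Given an ultrafilter $\cU$, we say ``for most $j$'' to mean ``for a set of $j$ that belongs to $\cU$''. Limits of random variables along $\cU$ are taken in the weak topology of $L^2$. For sets, $\lim_jA_j$ consists of the elements that belong to most $A_j$.

\begin{lemma}\label{l:limit}
\begin{enumerate}
\item A smooth element of $L^2(\cF_{\acl(u)})$ has finite $G_u$-orbit.
\item Let $A_j$ be closed sets and let $f_j\in L^2(\cF_{A_j})$ be smooth, with the pairs $(A_j,f_j)$ lying in finitely many $G$-orbits. Then $A=\lim_jA_j$ is a closed set, and for most $j$, we have $A\sub A_j$ and $\lim_if_i=\E_Af_j$.
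\end{enumerate}
\end{lemma}

\begin{proof}
(i) The element is a norm limit of vectors with finite $G_u$-orbit, so its orbit is totally bounded. By smoothness, only finitely many distances occur in this orbit.

(ii) If $e\in A$, then $\acl(e)\sub A_j$ for most $j$, and the same holds for finite tuples from $A$. The number of closed subsets of $A_j$ is bounded, so $A$ is a closed set, and it is contained in most $A_j$. Write $A=\acl(u)$. The $f_j$ lie in finitely many $G_u$-orbits, hence so do the smooth vectors $\E_Af_j$. By (i), these vectors form a finite set, so most of them equal a single vector $f$.

Let $B\supseteq A$ be closed. By Lemma~\ref{l:lattice}, $B\cap A_j$ is the same for most $j$, and then it must equal $A$. By Fact~\ref{f:JT}, $\E_Bf_j=\E_Af_j=f$ for most $j$. As $B$ is arbitrary and the $f_j$ are bounded in norm, $\lim_jf_j=f$.
\end{proof}

The next lemma allows us to work with connected groups.

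\begin{lemma}\label{l:connected}
Let $Z$ be $\LO(M)$ or $[0,1]^M$. If every $G$-invariant measure on $Z$ is $\Sym(M)$-invariant, then so is every $G^\circ$-invariant measure.
\end{lemma}

\begin{proof}
The group $G$ is transitive. Otherwise, the indicator function of an orbit, or the random order that puts an orbit first and is uniform on each of the two parts, would contradict the hypothesis. Thus the $G^\circ$-orbits on $M$ are infinite.

Let $\nu$ be $G^\circ$-invariant. If a bounded function $f$ on $Z$ depends on $k$ points of $M$, then $\int gf\,d\nu$ depends only on the coset $gH_k$. Averaging over the cosets defines a $G$-invariant measure $\bar\nu$, which is then $\Sym(M)$-invariant.

Let $f=\varphi-\pi\varphi$, where $\pi\in\Sym(M)$ and $\varphi$ is a bounded real function that depends on finitely many points. Choose $h_1,\dots,h_m\in G^\circ$ so that the $h_if$ depend on pairwise disjoint sets, and let $f_m$ be their average. The $h_if$ are orthogonal in $L^2(\bar\nu)$, so $\int f_m^2\,d\bar\nu\to0$. As $G^\circ$ is normal, $\int gf_m\,d\nu=\int gf\,d\nu$ for all $g\in G$. Hence the average of $(\int gf\,d\nu)^2$ over the cosets is at most $\int f_m^2\,d\bar\nu$, and $\int f\,d\nu=0$.
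\end{proof}

\begin{lemma}\label{l:dF}
Suppose that $G$ is connected and $M$ has the de Finetti property. Then $G$ is transitive and the following hold, the first two for every ergodic action:
\begin{enumerate}
\item the $\sigma$-fields $\cF_a$, $a\in M$, are independent;
\item if $A$ is closed and $c\in M\sm A$, then $\cF_c$ and $\cF_A$ are independent;
\item for distinct $a,b\in M$, we have $\acl(a)\cap\acl(b)=\acl(\emptyset)$; in particular, $G_a\cdot b$ is infinite.
\end{enumerate}
\end{lemma}

\begin{proof}
Transitivity was noted in the previous proof.

(i) Let $a_1,\dots,a_k$ be distinct, and let $f_i$ be a bounded real function with mean zero and finite $G_{a_i}$-orbit. It suffices to prove that $\E(f_1\cdots f_k)=0$. Consider the finite sets $O^i_a=\{gf_i:ga_i=a\}$ and the random variables
\[
\zeta^i_a=\sum_{f\in O^i_a}f\otimes f\quad\text{on }X\times X.
\]
The process $(\zeta^1_a,\dots,\zeta^k_a)_{a\in M}$ has $G$-invariant law, so it is a mixture of i.i.d.\ processes. By Lemma~\ref{l:lattice}(ii), some distinct $a,b$ satisfy $\acl(a)\cap\acl(b)=\acl(\emptyset)$, and then $\E(\zeta^i_a\zeta^i_b)=0$ by Fact~\ref{f:JT}. Thus $\zeta^i_a$ has mean zero in almost every component of the mixture. It follows that
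\[
0=\E(\zeta^1_{a_1}\cdots\zeta^k_{a_k})=\sum_{f'_1\in O^1_{a_1},\dots,f'_k\in O^k_{a_k}}\big(\E(f'_1\cdots f'_k)\big)^2.
\]

(ii) Let $f\in L^2(\cF_c)$ have mean zero and let $f'\in L^2(\cF_A)$ be smooth. By Lemma~\ref{l:limit}(i), $G_{f'}\cdot c$ is infinite. By (i), infinitely many $G_{f'}$-translates of $f$ are pairwise orthogonal. They all have the same inner product with $f'$, which must therefore be $0$.

(iii) Suppose that $e\in\acl(a)\cap\acl(b)$ has infinite orbit. The Bernoulli shift on $\{0,1\}^{G\cdot e}$ is ergodic, and its coordinate at $e$ is measurable with respect to both $\cF_a$ and $\cF_b$. This contradicts (i).
\end{proof}

\section{Random convex sets}\label{sec:convex}

In this section, $G$ is connected, $M$ has the de Finetti property, and $<$ is a random order whose law $\mu$ is $G$-invariant and ergodic. We write events in square brackets. The order is almost surely dense: the events that $b'$ is the immediate successor of $a$, for $b'$ in the infinite orbit $G_a\cdot b$, are disjoint and have equal probabilities.

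A \emph{unary set} is a random set $B\sub M$ such that each event $B_x=[x\in B]$ is smooth and belongs to $\cF_x$, and the pairs $(x,B_x)$ lie in finitely many $G$-orbits. Its translates are defined by $(gB)_{gx}=gB_x$. If $B$ is almost surely convex, or an initial segment, then so is $gB$. By Kolmogorov's zero-one law, a unary set is almost surely finite or almost surely infinite.

Unary sets can be coded by deterministic ones. Suppose that finitely many unary sets are given. For $x\in M$, the events $(gB)_x$, with $g\in G$ and $B$ among the given sets, generate a finite Boolean algebra by Lemma~\ref{l:limit}(i). Let $N$ be the set of pairs $(x,\alpha)$ where $\alpha$ is an atom of this algebra. We call the $G$-set $N$ the \emph{associated cover}. The map $N\to M$ is equivariant and has finite fibers. Let $\sigma(x)=(x,\alpha)$, where $\alpha$ is the atom that occurs, and for $K\sub N$, put
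\[
K^\sigma=\{x\in M:\sigma(x)\in K\}.
\]
Each of the given sets has the form $K^\sigma$, and $(gK)^\sigma=g(K^\sigma)$. The $\sigma(x)$ are independent and the probabilities of the atoms are bounded below. Hence $K^\sigma$ is almost surely infinite whenever $K$ is infinite.

\begin{lemma}\label{l:class}
Consider a $G$-invariant equivalence relation on an invariant subset of $N$. Every class that meets two fibers is $G$-invariant.
\end{lemma}

\begin{proof}
A class that meets the fibers over $a\ne b$ is a smooth element of $\acl(a)\cap\acl(b)=\acl(\emptyset)$.
\end{proof}

Two sets \emph{overlap} if they are neither nested nor disjoint. The \emph{components} of a family of sets are the connected components of its overlap graph. The following lemma is classical in the theory of interval graphs (see \cite{FG}).

\begin{lemma}\label{l:overlap}
Let $\cC$ and $\cC'$ be distinct components whose unions intersect. After exchanging them if necessary, every member of $\cC$ either contains $\bigcup\cC'$ or is disjoint from it.
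\end{lemma}

\begin{proof}
If a set contains a member of a component and overlaps none of its members, then it contains them all, as one sees by following paths in the overlap graph. We may assume that $K'\sub K$ for some $K\in\cC$ and $K'\in\cC'$, so that $\bigcup\cC'\sub K$. Suppose that $K_1\in\cC$ meets $K_1'\in\cC'$. If $K_1\sub K_1'$, then $K\sub\bigcup\cC\sub K_1'\sub K$, which is impossible as $\cC\ne\cC'$. So $K_1'\sub K_1$, and $\bigcup\cC'\sub K_1$.
\end{proof}

We write $y<B$ if $y$ is below all points of $B$.

\begin{prop}\label{p:side}
Suppose that $M$ has no branching subset. Let $B$ be a unary set that is almost surely infinite and convex. Then $[y<B]\in\cF_y$ for all $y\in M$.
\end{prop}

\begin{proof}
Write $B=K^\sigma$ with $K$ a subset of the associated cover $N$. Delete from $K$ all $(x,\alpha)$ such that, almost surely on $\alpha$, the point $x$ is an endpoint of $B$. This removes at most two points from $B$ and leaves a convex set $B'$, and $[y<B]=[y<B']\sm[y\in B]$. By density, we may thus assume that for every $(x,\alpha)\in K$, the point $x$ is interior to $K^\sigma$ on a subset of $\alpha$ of positive probability.

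It follows that for translates $K_1,K_2$ of $K$,
\begin{equation}\label{eq:infinite}
\text{each of }K_1\cap K_2\text{ and }K_1\sm K_2\text{ is empty or infinite.}
\end{equation}
Indeed, let $x$ be interior to $K_1^\sigma$. If $x$ belongs to the infinite convex set $K_2^\sigma$, then $K_1^\sigma\cap K_2^\sigma$ contains a non-degenerate interval. If it does not, then $K_1^\sigma\sm K_2^\sigma$ contains one.

Let $\cC$ be the component of $K$ in the family $G\cdot K$, and let $D=\bigcup\cC$. By \eqref{eq:infinite}, overlapping members of $\cC$ give convex sets that almost surely intersect, so $D^\sigma$ is almost surely convex. By Lemma~\ref{l:overlap}, the translates of $D$ are pairwise nested or disjoint.

\emph{Step 1: the translates of $D$ form a chain.} Let $N_0$ be their union. Belonging to a common translate is an invariant equivalence relation on $N_0$. By Lemma~\ref{l:class}, the class containing $D$ is invariant, so it equals $N_0$. Since the translates through a given point form a chain, every finite subset of $N_0$ lies in a translate of $D$. Let $D_0$ be the set of $x\in M$ whose (non-empty) fiber in $N_0$ is contained in $D$. Then $|D_0|\ge2$, and the translates of $D_0$ are pairwise nested or disjoint. If $D$ had two disjoint translates, $D_0$ would be branching.

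\emph{Step 2: $[y<D^\sigma]\in\cF_y$.} Let $g$ belong to the subgroup of finite index of $G_y$ that fixes the fiber over $y$ pointwise. Then $y\in D^\sigma$ if and only if $y\in(gD)^\sigma$, and these two convex sets intersect by Step~1. Thus $[y<D^\sigma]=[y<(gD)^\sigma]=g[y<D^\sigma]$. This proves the claim, and also the proposition if $\cC=\{K\}$. From now on, assume that $|\cC|>1$.

\emph{Step 3: $\cC$ is $G$-invariant.} Let $D'$ be the union of the translates of $D$ properly contained in $D$. By Lemma~\ref{l:overlap}, each of them is contained in, or disjoint from, any given member of $\cC$. They form a chain, so the same is true of $D'$. If $K_1,K_2\in\cC$ overlap, then $D'$ misses one of the infinite sets $K_1\sm K_2$ and $K_2\sm K_1$. Hence $D\sm D'$ is infinite. It is a class of the relation of belonging to the same translates of $D$, so it is invariant by Lemma~\ref{l:class}. Consequently, no translate of $D$ is properly contained in $D$, and $D$ is invariant. Each $g\cC$ has union $D$ and consists of proper subsets of $D$, so $g\cC=\cC$ by Lemma~\ref{l:overlap}.

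\emph{Step 4: conclusion.} For overlapping $K_1,K_2\in\cC$, the set $(K_1\cap K_2)^\sigma$ is either an initial or a final segment of $K_1^\sigma$. Let $O(K_1,K_2)$ be the event that it is final. Then $O(K_2,K_1)$ is its complement. Suppose that $K_1$ also overlaps $K_3$. If both or neither of $O(K_1,K_2)$ and $O(K_1,K_3)$ occur, then one of the sets
\[
\big((K_1\cap K_2)\sm K_3\big)^\sigma,\qquad\big((K_1\cap K_3)\sm K_2\big)^\sigma
\]
is empty. If exactly one occurs, both sets are infinite by \eqref{eq:infinite}. Whether these sets are infinite is not random, so the two events are equal or complementary. By connectedness of $\cC$, all the events $O(\cdot,\cdot)$ coincide up to complementation. By Step~3, they have finite $G$-orbits, so they are trivial.

We now check that $[y<K^\sigma]$ belongs to $\cF_y$ on each atom $\alpha$ over $y$. If $(y,\alpha)\in K$, it does not occur on $\alpha$. If $(y,\alpha)\notin D$, it agrees on $\alpha$ with $[y<D^\sigma]$. Otherwise, take a path $K=K_0,\dots,K_m$ in $\cC$ such that only $K_m$ contains $(y,\alpha)$. On $\alpha$, the point $y$ lies outside the convex set $(K_0\cup\dots\cup K_{m-1})^\sigma$, on a side determined by the trivial event $O(K_{m-1},K_m)$.
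\end{proof}

\section{Invariant measures on the space of linear orders}\label{sec:LO}

In the first three subsections, we keep the assumptions of Section~\ref{sec:convex}. We call $\mu$ \emph{local} if $[a<b]\in\cF_a\vee\cF_b$ for all $a,b\in M$. We will show that $\mu$ is local if $M$ has no branching subset, and that local measures are block measures.

\subsection{Indiscernible sequences}

Let $(c_j)_{j\in\Q}$ be a sequence of distinct points of $M$, indiscernible over $a\in M$. By Ryll-Nardzewski's theorem, the following limiting frequencies exist and do not depend on the infinite set of indices along which they are computed:
\begin{itemize}
\item $\eta$, the frequency of the $j$ with $c_j<a$;
\item $\xi_i^+$, the frequency of the $j$ with $c_j<c_i$ among the $j>i$;
\item $\xi_i^-$, the same frequency among the $j<i$.
\end{itemize}
Using the two frequencies $\xi_i^\pm$ together is an idea from \cite{JW}.

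\begin{lemma}\label{l:seq}
Almost surely, the following hold:
\begin{enumerate}
\item $c_i<a$ if and only if $\xi_i^+<\eta$ or $\xi_i^-<\eta$;
\item for every $\varepsilon>0$, there are infinitely many $i<-1$ with $|\xi_i^+-\eta|<\varepsilon$ or infinitely many $i>1$ with $|\xi_i^--\eta|<\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R_{ij}$ be the event that $c_j$ lies strictly between $c_i$ and $a$. For fixed $i$, the events $(R_{ij})_{j>i}$ are a mixture of i.i.d.\ events, with parameter $|\xi_i^+-\eta|$. The same is true of $(R_{ij})_{j<i}$, with parameter $|\xi_i^--\eta|$.

(i) If $c_i<a$, then $\xi_i^\pm\le\eta$, and if $a<c_i$, then $\xi_i^\pm\ge\eta$. If $\xi_i^+=\xi_i^-=\eta$, then no $R_{ij}$ occurs. This can happen for at most two values of $i$, and its probability does not depend on $i$, so that probability is $0$.

(ii) For some $i\in\{1,\dots,m\}$, none of the $R_{ij}$ with $j\in\{1,\dots,m\}$ occurs. For a given $i$, the probability that this happens while both parameters are at least $\varepsilon$ is at most $(1-\varepsilon)^{(m-1)/2}$. Taking a union bound and letting $m\to\infty$, we see that almost surely some $\xi_i^\pm$ is within $\varepsilon$ of $\eta$. For each sign, the events $[|\xi_i^\pm-\eta|<\varepsilon]$, $i\in\Q$, are again a mixture of i.i.d.\ events. So if one of them occurs, infinitely many occur in any prescribed infinite set of indices.
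\end{proof}

\subsection{Flags and locality}

A \emph{flag of length $n$ at $x\in M$} is a tuple $(x,c,A_0,\dots,A_n)$, where $c\in M$ and
\[
\acl(x)\sub A_0\sub\dots\sub A_n=\acl(xc)
\]
are closed sets. By Lemma~\ref{l:lattice}, flags are smooth, and there are finitely many orbits of flags of each length. To a flag we attach smooth, $\cF_{A_k}$-measurable random variables $f_k,v_k$ with values in $[0,1]$. We start with $f_n=\one_{c<x}$ and $v_n=1$, and put
\begin{align*}
f_k&=\E_{A_k}f_{k+1},\\
v_k&=\min\Big(\E_{A_k}v_{k+1},\ \E_{A_k}\big(|f_{k+1}-\E_{A_k}f_{k+1}|+|v_{k+1}-\E_{A_k}v_{k+1}|\big)\Big).
\end{align*}
Informally, $v_0$ is positive where every step of the flag reveals new information. Note that $v_0\le\E_{A_0}v_k$ for all $k$.

A flag is \emph{active} if $v_0\ne0$. Flags of length $0$ are active. If $A_k=A_{k+1}$, then $v_k=0$, so the lengths of active flags are bounded. From now on, $n$ denotes the largest length of an active flag.

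\begin{lemma}\label{l:max}
For every flag of length $n$ at $x$, the variables $v_0$ and $f_0\one_{v_0>0}$ are $\cF_x$-measurable.
\end{lemma}

\begin{proof}
The flag obtained by inserting $\acl(x)$ before $A_0$ is not active. Hence $f_0=\E_xf_0$ and $v_0=\E_xv_0$ on the event $[\E_xv_0>0]\in\cF_x$. Outside this event, $v_0=0$.
\end{proof}

\begin{lemma}\label{l:badflag}
If $\mu$ is not local, then $n\ge1$ and there is a flag $(a,c,A_0,\dots,A_n)$ such that $[v_0>0]\cap[c<a]\notin\cF_a\vee\cF_c$.
\end{lemma}

\begin{proof}
Suppose first that $n\le1$. Take $a,c$ with $[c<a]\notin\cF_a\vee\cF_c$, and consider the flag $(a,c,\acl(a),\acl(ac))$. Outside the event $[v_0>0]\in\cF_a$, we have $\one_{c<a}=\E_a\one_{c<a}$. So $[v_0>0]\cap[c<a]\notin\cF_a\vee\cF_c$. In particular, the flag is active and $n=1$.

If $n\ge2$, take any active flag $(a,c,A_0,\dots,A_n)$, and let $T=[v_0>0]\in\cF_a$. As $c\notin A_{n-1}$, Lemma~\ref{l:dF}(ii) shows that $\E_{A_{n-1}}$ maps $L^2(\cF_a\vee\cF_c)$ into $L^2(\cF_a)$. If $T\cap[c<a]$ belonged to $\cF_a\vee\cF_c$, then $\one_Tf_{n-1}$ and $\one_Tv_{n-1}$ would therefore be $\cF_a$-measurable. This would give $\one_Tv_{n-2}=0$ and then $\one_Tv_0=0$, a contradiction.
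\end{proof}

\begin{prop}\label{p:local}
If $M$ has no branching subset, then $\mu$ is local.
\end{prop}

\begin{proof}
Suppose not. Let $\Phi=(a,c,A_0,\dots,A_n)$ be given by Lemma~\ref{l:badflag}, with variables $f_0,v_0$, and put $T=[v_0>0]$ and $w=(a,f_0,v_0)$. We will extend $f_0$ and $v_0$ to random functions on all of $M$.

\emph{Step 1: an array of copies of $\Phi$.} For $k<n$, let $G_k$ be the stabilizer of $(w,A_0,\dots,A_k)$. If $A_k=\acl(u)$, then $G_k$ contains a subgroup of finite index of $G_u$, by Lemmas~\ref{l:lattice}(i) and~\ref{l:limit}(i). So its orbits outside $A_k$ are infinite, and there are $h_{k,j}\in G_k$, $j\in\N$, such that the sets $h_{k,j}A_{k+1}$ pairwise intersect in $A_k$. For $t\in\N^n$, put
\[
\Phi_t=h_{0,t_1}h_{1,t_2}\cdots h_{n-1,t_n}\Phi.
\]
These flags belong to $G_w\cdot\Phi$ and have the following property.
\begin{itemize}
\item[$(*)$] If the longest common initial segment of $t$ and $t'$ has length $k<n$, then $\Phi_t$ and $\Phi_{t'}$ have the same sets of indices $0,\dots,k$, and their sets of index $k+1$ intersect in the set of index $k$.
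\end{itemize}
Apply Fact~\ref{f:array} over $w$, and denote the new family again by $(\Phi_t)_{t\in\Q^n}$. It still lies in $G_w\cdot\Phi$ and satisfies $(*)$. Let $c_t$ be the second entry of $\Phi_t$, and write $c_j=c_{(j,0,\dots,0)}$ for $j\in\Q$. The sequence $(c_j)$ is indiscernible over $a$. Its terms are distinct by $(*)$ and Lemma~\ref{l:lattice}(i), since $A_0\ne A_1$. As $G_w$ fixes $a$ and $T$,
\begin{equation}\label{eq:bad}
T\cap[c_0<a]\notin\cF_a\vee\cF_{c_0}.
\end{equation}

\emph{Step 2: two random functions.} Let $\cU$ be a non-principal ultrafilter on $\Q$ that contains $I$, where $I$ is one of the intervals $(0,1)$ and $(-1,0)$. For $x\in M$ and $t\in\Q^n$, put
\[
C_t(x)=\acl(xc_t),\qquad F_t(x)=\one_{c_t<x},\qquad V_t(x)=1.
\]
For shorter sequences $s$, define by downward induction, omitting the argument $x$,
\begin{gather*}
C_s=\lim_jC_{sj},\qquad F_s=\lim_jF_{sj},\qquad\bar V_s=\lim_jV_{sj},\\
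V_s=\min\Big(\bar V_s,\ \lim_j\big(|F_{sj}-F_s|+|V_{sj}-\bar V_s|\big)\Big).
\end{gather*}

We claim that for all $x$ and $s$, there is $t\in\Q^n$ extending $s$ such that $x$, $c_t$, and the sets $C_{t|k}(x)$ for $|s|\le k\le n$ form a flag whose variables of index $0$ are $F_s(x)$ and $V_s(x)$. Suppose that this holds for all $sj$. By Lemma~\ref{l:limit}(ii), $C_s$ is closed, and for most $j$,
\[
C_s\sub C_{sj},\qquad F_s=\E_{C_s}F_{sj},\qquad\bar V_s=\E_{C_s}V_{sj}.
\]
For these $j$, insert $C_s$ at the beginning of the flag for $sj$. The resulting flags lie in finitely many orbits, and they determine the $\cF_{C_{sj}}$-measurable variables $d_j=|F_{sj}-F_s|+|V_{sj}-\bar V_s|$. A second application of Lemma~\ref{l:limit}(ii) gives $\lim_id_i=\E_{C_s}d_j$ for most $j$, which proves the claim.

Write $F=F_\emptyset$ and $V=V_\emptyset$. They have the following properties.
\begin{enumerate}[label=(\alph*)]
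\item The triples $(x,F(x),V(x))$ are smooth and lie in finitely many orbits. The variables $V(x)$ and $F(x)\one_{V(x)>0}$ are $\cF_x$-measurable.
\item $F(a)=f_0$ and $V(a)=v_0$.
\item Almost surely, $F$ is non-decreasing for $<$, and $|V(x)-V(y)|\le L|F(x)-F(y)|$ for all $x,y$, where $L>0$ is a constant.
\item $F(a)=\eta$. Also, $F(c_i)=\xi_i^+$ if $i\le\inf I$, and $F(c_i)=\xi_i^-$ if $i\ge\sup I$.
\end{enumerate}

Property (a) follows from the claim and Lemma~\ref{l:max}. For (b), condition $(*)$ shows that $C_{t|k}(a)$ is the set of index $k$ of $\Phi_t$, so the flag given by the claim is one of the $\Phi_t$.

For (c), weak limits preserve inequalities on a fixed event, so every $F_s$ is non-decreasing. Consequently,
\[
\lim_j|F_{sj}(x)-F_{sj}(y)|=|F_s(x)-F_s(y)|.
\]
If the Lipschitz inequality holds for all $(F_{sj},V_{sj})$ with constant $L'$, it therefore holds for $(F_s,\bar V_s)$ with constant $L'$, and for $(F_s,V_s)$ with constant $2+2L'$.

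For (d), let $y=a$, or $y=c_i$ with $i\notin I$. By indiscernibility, $\bP(c_t<y,\ c_{t'}<y)$ has the same value $r$ for all $t,t'$ with distinct first coordinates in $I$. If $\zeta$ is the frequency named in (d), taking limits gives $\E(F(y)^2)=\E(F(y)\zeta)=\E(\zeta^2)=r$. So $F(y)=\zeta$.

\emph{Step 3: unary convex sets.} For a bounded open interval $J$ with rational endpoints, let
\[
T_J=[F(a)\in J,\ V(a)>2L|J|]\in\cF_a,
\]
and suppose that $\bP(T_J)>0$. By (d) and Lemma~\ref{l:seq}(ii), on $T_J$ there are infinitely many $x$ with $F(x)\in J$. By (c), they all satisfy $V(x)>L|J|$. Thus the set
\[
\{x:F(x)\in J,\ V(x)>L|J|\},
\]
which is unary by (a), is infinite with positive probability, and hence almost surely. Using (c) again, we find that almost surely, $F(y)\in J$ implies $V(y)>0$. Therefore $F^{-1}(J)$ is a unary set, and it is almost surely infinite and convex. Proposition~\ref{p:side} gives
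\[
[F(y)\le\inf J]=[y<F^{-1}(J)]\in\cF_y\quad\text{for all }y\in M.
\]
It follows that
\[
T\cap[F(c_0)<F(a)]=\bigcup_J\big(T_J\cap[F(c_0)\le\inf J]\big)\in\cF_a\vee\cF_{c_0}.
\]
By (d), this event is $T\cap[\xi_0^+<\eta]$ if $I=(0,1)$, and $T\cap[\xi_0^-<\eta]$ if $I=(-1,0)$. By Lemma~\ref{l:seq}(i), the union of these two events is $T\cap[c_0<a]$. This contradicts \eqref{eq:bad}.
\end{proof}

\subsection{Local measures}

\begin{prop}\label{p:block}
If $\mu$ is local, then it is a block measure.
\end{prop}

\begin{proof}
Call a random initial segment $S$ \emph{invariant} if $S_{gx}=gS_x$ for all $g$ and $x$. Choose invariant initial segments $S^1,S^2,\dots$ such that for one, and hence every, $x$, the events $S^k_x$ are dense among all the events $S_x$ that arise in this way. Put
\[
z_x=\sum_k3^{-k}\one_{x\notin S^k}.
\]
The $z_x$ are i.i.d., say with law $\lambda$, and $z_x<z_y$ implies $x<y$. Moreover, $S_x$ is determined by $z_x$ for every invariant initial segment $S$. It remains to describe the order on $\{x:z_x=s\}$ for each atom $s$ of $\lambda$.

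We first find a unary initial segment that splits this set, adapting the use of conditional probabilities in \cite[Section~4]{JT}. There are distinct $a,b,c$ with
\[
\bP(z_a=z_b=s,\ a<c<b)>0.
\]
For $x\ne c$, let $\varphi(x)=\E_x\one_{c<x}$. By locality and independence, for distinct $x,y\ne c$,
\[
\one_{x<y}\big(\varphi(y)-\varphi(x)\big)=\bP(x<c<y\mid\cF_x\vee\cF_y).
\]
Hence $\varphi$ is non-decreasing, and there is a number $r$ such that both $[z_a=s,\ \varphi(a)<r]$ and $[z_b=s,\ \varphi(b)>r]$ have positive probability. Let $S=\{x\ne c:\varphi(x)<r\}$. Since $G_c\cdot a$ and $G_c\cdot b$ are infinite, almost surely both $S$ and its complement contain infinitely many $x$ with $z_x=s$.

Let $B$ be the set of points that lie below infinitely many points of $S$. By density, $B$ is an initial segment with no maximum, and it differs from $S$ in at most two points. By locality, $B_y$ is measurable with respect to $\cF_y\vee\bigvee_{x\notin P}\cF_x$ for every finite $P\sub M$. So $B_y\in\cF_y$, by the zero-one law applied conditionally on $\cF_y$. The family $(B_y)$ is $G_c$-equivariant, so $B$ is a unary set.

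In the cover associated with $B$ and $\{x:z_x=s\}$, let $N_s$ be the invariant set of pairs $(x,\alpha)$ with $\alpha\sub[z_x=s]$. Let $K\sub N_s$ consist of those with $\alpha\sub B_x$. Then $\emptyset\ne K\ne N_s$. If $K\not\sub gK$, then $B\sm gB$ is non-empty with positive probability. Whenever it is non-empty, it is infinite, since $B$ has no maximum. So it is infinite almost surely, whence $gB\sub B$ and $gK\sub K$. Thus the translates of $K$ form a chain.

For $u,u'\in N_s$, write $u\preceq u'$ if every translate of $K$ containing $u'$ contains $u$. This is an invariant total preorder with more than one class, and $\sigma(x)\prec\sigma(y)$ implies $x<y$. By the definition of the cover, distinct points of a fiber are inequivalent. Suppose that the class of some $u$ meets two fibers. By Lemma~\ref{l:class}, the sets $\{u':u'\prec u\}$ and $\{u':u'\preceq u\}$ are invariant. One of them, say $W$, is neither empty nor $N_s$. Then $\{x:z_x<s\}\cup W^\sigma$ is an invariant initial segment, and the membership of $x$ in it is not determined by $z_x$. This is a contradiction.

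So $\preceq$ is a linear order. Enumerating each fiber increasingly identifies $N_s$ equivariantly with $M\times\{1,\dots,m_s\}$ for some $m_s$, and turns $\prec$ into an invariant order $<_s$. Define $i_x$ by $\sigma(x)=(x,i_x)$ when $z_x=s$, and put $i_x=1$ when $z_x$ is not an atom. The pairs $(z_x,i_x)$ are $\cF_x$-measurable and equivariant, hence i.i.d. They exhibit $\mu$ as a block measure.
\end{proof}

\subsection{Proofs of the main results}

We now drop the standing assumptions on $M$.

A laminar set $D$ gives a $G^\circ$-invariant measure $\mu_D$ on $\LO(M)$, as follows. For a finite $P\sub M$, the non-empty traces on $P$ of the $G^\circ$-translates of $D$, together with $P$ and its singletons, form a rooted tree under inclusion. Order the children of each node uniformly and independently, and order $P$ accordingly. These laws are consistent under restriction, so they define a measure $\mu_D$. Under $\mu_D$, all the translates of $D$ are convex, so $\mu_D\ne\muu$. Also, each point of $P$ is the least point of $P$ with positive probability.

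\begin{proof}[Proof of Theorem~\ref{th:class}]
By Lemma~\ref{l:connected}, the de Finetti property is the same for $G$ and $G^\circ$, so we may assume that $G$ is connected. Then (ii) implies (i) by Propositions~\ref{p:local} and~\ref{p:block}.

Assume (i), so that every invariant measure is a mixture of block measures. Let $(\xi_a)_{a\in M}$ be a $[0,1]$-valued process with invariant law. Order $M$ by the values $\xi_a$, breaking ties with independent uniform variables. We claim that this order is uniform. Let $c_1,c_2,\dots$ be an indiscernible sequence of distinct points. The sequence $(\xi_{c_j})$ is exchangeable by Ryll-Nardzewski's theorem, so the event $R_m$ that $c_1,\dots,c_m$ are ordered monotonically has probability $2/m!$. On the other hand, for a block measure $\nu\ne\muu$, some value $(s,i)$ of $(z_a,i_a)$ has probability $p>0$. The sequence $((c_j,i))_j$ is monotone for $<_s$, so $\nu(R_m)\ge p^m$ and $m!\,\nu(R_m)\to\infty$. By Fatou's lemma, such $\nu$ have weight $0$ in the mixture. This proves the claim.

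Applying the claim to the indicator function of an orbit shows that $G$ is transitive. For a general $(\xi_a)$, let $U_a$ be the limiting frequency of the points below $a$. The $U_a$ are i.i.d., uniform, and equivariant. The random non-decreasing function $q(t)=\sup\{\xi_a:U_a<t\}$ is invariant, so it is independent of the ergodic process $(U_a)$. Hence $q$ is almost surely continuous at every $U_a$, and $\xi_a=q(U_a)$. This proves the de Finetti property.

Suppose now that $D$ is branching, with $D\cap hD=\emptyset$, and take distinct $a,b\in D$. Under $\mu_D$, the events $[a<ha]$ and $[b<hb]$ coincide. Under a block measure, they are independent. So in almost every ergodic component of $\mu_D$, the event $[a<ha]$ has probability $0$ or $1$, and by invariance $[ha<h^2a]$ has the same probability. Thus $ha$ lies strictly between $a$ and $h^2a$, $\mu_D$-almost surely. But $ha$ is the least of these points with positive probability, a contradiction.
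\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
If the action is uniquely ergodic, then $\muu$ is the only $G^\circ$-invariant measure, by Lemma~\ref{l:connected}. Theorem~\ref{th:class} gives the de Finetti property, and there is no laminar set $D$ because $\mu_D\ne\muu$.

Conversely, under the two conditions, every ergodic $G^\circ$-invariant measure is a block measure. An atom of $\lambda$ would give a $G^\circ$-invariant linear order on $M$, and a suitable initial segment of it would be laminar. So $\muu$ is the only $G^\circ$-invariant measure, and hence the only $G$-invariant one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:noalg}]
If there is no laminar set, then $G^\circ$ is transitive and primitive. It has no algebraicity, since its orbits on $M^k$ are those of a subgroup of finite index of $G$. By the theorem of Tsankov quoted in the introduction, the de Finetti property holds for $G^\circ$, and so for $G$. Now apply Theorem~\ref{th:main}.
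\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:minimal}]
It suffices to show that there is no laminar set. By minimality, $G$ is transitive, since the orders that put a given orbit first form a subflow. So the $G^\circ$-orbits on $M$ are infinite. Suppose that $D$ is laminar, and let $Y\sub\LO(M)$ be the set of orders in which all its $G^\circ$-translates are convex. Then $Y$ is non-empty, closed, proper, and $G^\circ$-invariant. As $\muu$ is $G^\circ$-ergodic and has full support, $\muu(Y)=0$. The set $Y$ is determined by the $G^\circ$-invariant ternary relation ``some translate of $D$ contains $a$ and $b$ but not $c$''. There are finitely many $G^\circ$-invariant ternary relations, so $Y$ has finitely many $G$-translates. Their union is a proper subflow, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:JT}]
By \cite[Lemma~2.2]{JT}, $G$ fixes $\acl(P)\cap\acl(P')$ pointwise whenever $P,P'\sub M$ are finite and disjoint. In particular, $G$ is connected. The de Finetti property is \cite[Theorem~1.1]{JT}. Suppose that $D$ is branching, with $D\cap hD=\emptyset$. Let $D^*$ be the union of the translates that contain $D$ and are disjoint from $hD$. For any $a\in D$ and $b\in hD$, it is also the union of the translates that contain $a$ and omit $b$, so it is fixed by $G_{ab}$. Using two disjoint pairs $(a,b)$, we see that $D^*$ is $G$-invariant. This contradicts transitivity, so Theorem~\ref{th:class} applies.
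\end{proof}

\section{Examples and questions}\label{sec:examples}

If $D$ is laminar, $a,b\in D$ are distinct, and $c\notin D$, then no element of $G^\circ$ exchanges $a$ and $c$ while fixing $b$. This is often enough to rule out laminar sets.

\subsection{The two conditions are independent}

The leaves of the universal homogeneous rooted binary tree, equipped with the $C$-relation, form a $2$-transitive structure with no algebraicity. It has the de Finetti property and no invariant linear order. However, its cones are branching sets, so unique ergodicity fails. Thus weak elimination of imaginaries cannot simply be replaced by primitivity in the dichotomy of \cite{JT}, although it can in de Finetti's theorem.

For the non-zero vectors of the countable-dimensional space over $\mathbf F_2$, the group is connected and induces the full symmetric group on every three-element set. So there is no laminar set. A random linear functional shows that the de Finetti property fails \cite[Section~5.1.2]{JT}.

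\subsection{Unique ergodicity without weak elimination of imaginaries}

By Corollary~\ref{c:noalg}, the action is uniquely ergodic whenever $M$ has no algebraicity and $G^\circ$ is $3$-transitive. One example is the universal boron tree, formed by the leaves of the generic unrooted tree of valency $3$. Two triples of distinct leaves that differ in one coordinate lie in a common indiscernible sequence, so $G^\circ$ is $3$-transitive. The internal nodes are imaginaries that cannot be weakly eliminated.

\subsection{Unique ergodicity with algebraicity}

Let $M$ be the set of branch points of the Wa\.zewski dendrite of order $3\le m\le\infty$, and let $G$ be the homeomorphism group of the dendrite. It is a simple, closed subgroup of $\Sym(M)$, and the orbit of a tuple is determined by the labeled tree that it spans \cite{DM}. The median of three points is definable from them, so there is algebraicity.

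By $2$-transitivity and Lemma~\ref{l:lattice}(ii), $\acl(a)\cap\acl(b)=\acl(\emptyset)$ for all $a\ne b$. Let $a$ be a leaf of the tree spanned by a finite set $P$. Then $a\notin\acl(P\sm\{a\})$. So any $e\in\acl(a)\cap\acl(P\sm\{a\})$ also lies in $\acl(b)$ for some $b\in G_e\cdot a$ other than $a$, and thus in $\acl(\emptyset)$. Fact~\ref{f:JT} and induction on $|P|$ give the de Finetti property.

By the observation at the start of this section, a point outside a laminar set would lie on the arc joining any two points of the set. This is impossible: given one such arc, all the branch points off it would belong to the set, and two of them are joined by an arc disjoint from the first. Therefore $G\actson\LO(M)$ is uniquely ergodic.

\subsection{Questions}

For structures with algebraicity, we do not have a combinatorial characterization of the de Finetti property. In particular, we do not know whether minimality of $\LO(M)$ implies it, which would extend Corollary~\ref{c:minimal} to all $\aleph_0$-categorical structures. We also leave open the description of the ergodic measures when the conditions of Theorem~\ref{th:class} fail.

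\end{document}
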